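\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tw}{tw}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cn}[2]{\langle #1,#2\rangle}

\title{\MakeUppercase{Lower Bounds for Product Structure in Planar Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, Gouin, Morin, and Odak gave a linear-time algorithm that embeds any planar graph in $H\boxtimes P\boxtimes K_c$, where $P$ is a path and $H$ has treewidth at most $3$, $4$, or $6$ for $c=3$, $2$, or $1$, respectively. Only the first of these three bounds was known to be optimal. We show that the second is optimal and that the third cannot be lowered below $5$. In both cases the previous lower bound was $3$. We also show that $6$ is optimal for partitions with connected parts. In fact, the maximum geodesic treewidth of a planar graph is exactly $6$.
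\end{abstract}

\section{Introduction}

We write $G\subseteq X$ if $X$ has a subgraph isomorphic to $G$, we write $\tw(G)$ for the treewidth of $G$, and we write $\boxtimes$ for the strong product.\footnote{The vertex set of $G_1\boxtimes G_2$ is $V(G_1)\times V(G_2)$. Two distinct pairs are adjacent if, in each coordinate, their entries are equal or adjacent.} Product structure theorems lie behind the solutions of several old problems on planar graphs, beginning with the proof that these graphs have bounded queue number \cite{djmmuw}. The strongest known algorithmic version is the following.

\begin{thm}[Bose, Gouin, Morin, and Odak \cite{bgmo}]\label{known}
For each $(k,c)\in\{(3,3),(4,2),(6,1)\}$, there is an $O(n)$-time algorithm that, given an $n$-vertex planar graph $G$, finds a planar graph $H$ with $\tw(H)\le k$ and a path $P$ such that $G\subseteq H\boxtimes P\boxtimes K_c$.
\end{thm}

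The existence of $H$ and $P$ is due to Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood \cite{djmmuw} for $(3,3)$, to Dujmovi\'c (as reported in \cite{bgmo}) for $(4,2)$, and to Ueckerdt, Wood, and Yi \cite{uwy} for $(6,1)$.

The running time in Theorem~\ref{known} is optimal, so what remains is to find the best values of $k$ and $c$. These matter, since the bounds in applications often depend exponentially on $k$ \cite{dhmw}. Dujmovi\'c et al.\ \cite{djmmuw} proved that $k\ge3$ is necessary for every $c$, and Distel, Hendrey, Karol, Wood, and Yip \cite{dhkwy} extended this to the case in which $P$ is any tree. To our knowledge no larger lower bound was known, even for $c=1$. The least $k$ with $G\subseteq H\boxtimes P$ and $\tw(H)\le k$ is the \emph{row treewidth} of $G$, and its maximum over planar graphs is posed as an open problem in \cite{uwy}.

A closely related parameter goes back to Pilipczuk and Siebertz \cite{ps}. A \emph{geodesic} is a shortest path, and the \emph{geodesic treewidth} of $G$ is the least treewidth of a graph obtained by partitioning $G$ into geodesics and contracting each one. When the algorithm for $(6,1)$ is run on a breadth-first spanning tree of $G$, its parts are geodesics. Hence planar graphs have geodesic treewidth at most $6$. Merker, Scherzer, and Schneider \cite{mss} recently raised the lower bound for this parameter from $3$ to $5$.

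We improve each of these lower bounds. We do not assume that $H$ is planar.

\begin{thm}\label{main}
There is a planar graph $G$ such that, for every graph $H$ and path $P$:
\begin{compactenum}[(a)]
\item if $G\subseteq H\boxtimes P\boxtimes K_2$, then $\tw(H)\ge4$;
\item if $G\subseteq H\boxtimes P$, then $\tw(H)\ge5$; and
\item the geodesic treewidth of $G$ is $6$.
\end{compactenum}
\end{thm}

Let $t(c)$ be the least $k$ such that every planar graph is contained in $H\boxtimes P\boxtimes K_c$ for some path $P$ and some $H$ with $\tw(H)\le k$. Theorem~\ref{main} and the results above give
\[
  t(1)\in\{5,6\},\qquad t(2)=4,\qquad t(c)=3\quad\text{for all }c\ge3 .
\]
This adds a guarantee of optimality to Theorem~\ref{known}:
\begin{compactitem}
\item For every $c\ge2$, the optimal bound $t(c)$ is attained in linear time. In particular, treewidth $3$ requires the factor $K_3$.
\item The optimal bound for partitions into geodesics is attained in linear time.
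\item For $c=1$, the bound attained in linear time exceeds $t(1)$ by at most one.
\end{compactitem}
We fall short in one case: we do not decide whether $t(1)$ is $5$ or $6$. As explained in Section~\ref{prelims}, part~(c) shows that $t(1)=5$ could only be proved using disconnected parts.

Disconnected parts are also the main difficulty in (a) and (b). As in \cite{djmmuw}, we use graphs of small diameter, so that every part is small. We then build a gadget that, when placed in a triangle whose vertices lie in three different parts, uses up a fixed fraction of the capacity of those parts. The proofs arrange for the total demand to exceed the total capacity.

Section~\ref{prelims} collects standard facts and Section~\ref{gadget} describes the gadget. Section~\ref{two} proves Theorem~\ref{main}(a), and Section~\ref{one} proves Theorem~\ref{main}(b) and~(c). We construct a separate graph for each statement and take $G$ to be their disjoint union.

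\section{Preliminaries}\label{prelims}

Graphs are finite and simple, and undefined terms are as in \cite{diestel}.

\paragraph{Partitions and Layerings.}
For a partition $\cP$ of $V(G)$, the \emph{quotient} $G/\cP$ has the parts as its vertices, with two parts adjacent if an edge of $G$ joins them. For $\cS\subseteq\cP$, we write $G-\cS$ for the graph obtained by deleting all vertices in the parts of $\cS$. We say that $\cS$ \emph{hits} a subgraph if one of its parts intersects that subgraph.

A \emph{layering} is a function $\lambda:V(G)\to\mathbb Z$ with $|\lambda(u)-\lambda(v)|\le1$ for every edge $uv$. Its fibres are \emph{layers}. We call $\cP$ a \emph{$(k,c)$-partition} if $\tw(G/\cP)\le k$ and, for some layering, each part has at most $c$ vertices in each layer. If $G\subseteq H\boxtimes P\boxtimes K_c$ and $\tw(H)\le k$, then the first two coordinates give a $(k,c)$-partition and its layering. A $(k,c)$-partition of $G$ restricts to one of every subgraph of $G$. If any two vertices of a set $U$ are at distance at most $d$ in $G$, then every part $X$ satisfies
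\begin{equation}\label{capacity}
 |X\cap U|\le c(d+1).
\end{equation}
When $c=1$, a connected part induces a path along which $\lambda$ increases by one at each step. Such a part is therefore a geodesic.

\paragraph{Tree Decompositions.}
Fix a tree decomposition of $G/\cP$ of width at most $k$. Its bags are sets of parts, and the intersection of two adjacent bags is an \emph{adhesion set}. The bags that hit a connected subgraph of $G$ form a subtree, and the adhesion sets within this subtree also hit the subgraph.

Two distinct parts are \emph{linked} if some bag contains both. The graph $H^+$ of linked pairs is chordal, contains $G/\cP$, and has treewidth at most $k$. We use three standard facts.
\begin{compactenum}[(F1)]
\item Suppose we are given pairwise linked parts and pairwise intersecting connected subgraphs of $G$, each subgraph having a neighbour in each of these parts. Then some bag contains all the parts and hits all the subgraphs. This is the Helly property of subtrees.
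\item If distinct parts $X$ and $Y$ are not linked, then a set of at most $k+1$ other parts hits every path from $X$ to $Y$.
\item If $k=3$ and $\cS$ consists of four pairwise linked parts, then no component of $G-\cS$ is adjacent to all four. Otherwise $H^+$ would have a $K_5$ minor.
\end{compactenum}

\paragraph{Triangulations.}
A \emph{near-triangulation} is a $2$-connected plane graph whose inner faces are triangles. The first statement below is the Connector Lemma of Hochberg, McDiarmid, and Saks \cite{hms}, and the second is folklore.

\begin{lem}\label{topology}
\begin{compactenum}[(i)]
\item Divide the outer cycle of a near-triangulation into three paths, its \emph{sides}, that share only their endpoints. Then every $2$-colouring of the vertices has a monochromatic connected subgraph that meets all three sides.
\item Let $D$ be a connected subgraph of a plane triangulation $G$, and let $b$ be a vertex that is neither in $D$ nor adjacent to $D$. Then the neighbourhood $N(D)$ contains a cycle that separates $D$ from $b$.
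\end{compactenum}
\end{lem}

\begin{proof}
If (i) fails, label each vertex with the first side that its monochromatic component misses. Sperner's Lemma gives a face with three different labels. Two vertices of this face have the same colour and hence the same label, a contradiction.

For (ii), a curve from $D$ to $b$ that avoids $G[N(D)]$ could be pushed onto a walk that avoids $N(D)$, since every face of $G$ is a triangle. There is no such walk. So $D$ and $b$ lie in different faces of $G[N(D)]$, and a cycle of this graph separates them.
\end{proof}

\section{A Gadget for Faces}\label{gadget}

Let $\Delta$ be a plane triangulation with at least five vertices. Let $T$ be a spanning tree of $\Delta$ of diameter at most $3$, and let $ab$ be an edge of $T$. Set
\[
 L:=200\qquad\text{and}\qquad W:=4000\,|V(\Delta)| .
\]

\subsection{The Construction}

Let $\phi$ be a face of $\Delta$. Let $K$ be the tree formed by three paths of length $W$, called \emph{arms}, with a common endpoint $o$. Assign one arm to each edge of $\phi$. For a vertex $v$ of $\phi$, the arms assigned to the two edges at $v$ form a path $K_v$.

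The \emph{sheet} of $v$ is the grid on $V(K_v)\times\{0,\ldots,L\}$, with a new vertex placed in each square and joined to the four corners of that square. The two coordinates of a vertex are its \emph{position} and its \emph{height}. A new vertex takes the averages of the coordinates of its neighbours. Thus, along each edge, the change in position and the change in height have absolute values that sum to $1$.

Glue the three sheets together by identifying vertices of height $0$ that have the same position. The result is a near-triangulation $N_\phi$. For a vertex $p\ne o$ on the arm of $uv$, the vertices with position $p$ form a path on $2L+1$ vertices, which we call a \emph{column} of $uv$. If $p$ is a leaf of $K$, this is a \emph{last} column. The \emph{core} of $\phi$ consists of the vertices of $N_\phi$ whose positions are within distance $W/2$ of $o$.

To obtain the triangulation $G(\Delta,T)$, draw $N_\phi$ inside each face $\phi$, and join each vertex of $\phi$ to all vertices of height $L$ in its sheet. Each edge $uv$ of $\Delta$ now has a last column on either side of it.
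\begin{compactitem}
\item If $uv\notin E(T)$, delete $uv$ and identify these two columns.
\item If $uv\in E(T)$, keep $uv$ and join one of its endpoints to every vertex of these two columns.
\end{compactitem}
Different faces have disjoint cores, and every column of $uv$ is adjacent to both $u$ and $v$.

\subsection{Partitions of $G(\Delta,T)$}\label{setup}

Let $(k,c)\in\{(3,2),(4,1)\}$. In both cases $c(k-2)=2$.

Take six copies of $G(\Delta,T)$ and identify their copies of $a$. This graph is planar. In any $(k,c)$-partition of it, the part containing $a$ has at most five neighbours of $a$, so it misses some copy of $b$. To prove Theorem~\ref{main}(a) or (b), it therefore suffices to choose $\Delta$ and $T$ so that $G(\Delta,T)$ has no $(k,c)$-partition with $a$ and $b$ in different parts.

Until the end of Section~\ref{row}, we assume that $G:=G(\Delta,T)$ has such a partition, with $a\in A$ and $b\in B$. We fix its layering $\lambda$ and a tree decomposition of its quotient of width at most $k$.

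Every vertex of $G$ is within distance $L+1$ of $V(\Delta)$, so $G$ has diameter at most $2L+5$. By \eqref{capacity},
\begin{equation}\label{size}
 \text{every part has at most $c(2L+6)$ vertices.}
\end{equation}
In particular, any $|V(\Delta)|$ parts together have fewer than $W/4$ vertices. So any five parts miss some column in each arm. By (F2), the endpoints of every edge of $\Delta$ lie in equal or linked parts.

A vertex $v$ of $\Delta$ is \emph{clean} if $A\cup B$ contains neither $v$ nor any vertex of $N_\phi$ for any face $\phi$ incident to $v$. At most $4|A\cup B|$ vertices are not clean. By \eqref{size}, this number is bounded independently of $\Delta$.

A \emph{connector} of $\phi$ is a connected subgraph of $N_\phi$ that has a vertex of height $L$ in each of the three sheets. The next lemma is the basis of both proofs.

\begin{lem}\label{cost}
Let $\cS$ be a set of at most five parts that hits every connector of $\phi$. Let $\cS'\subseteq\cS$, and suppose that $w:=c|\cS'|\le2$. Then the parts in $\cS\setminus\cS'$ together contain at least $(3-w)L-10$ vertices of the core of $\phi$.
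\end{lem}

\begin{proof}
The outer cycle of $N_\phi$ has three sides, one in each sheet. By Lemma~\ref{topology}(i), some connected subgraph $Q$ meets all three sides and lies either entirely inside or entirely outside $\bigcup\cS$. Since $Q$ meets all three sheets, it has a vertex with position $o$.

Suppose that $Q$ lies outside $\bigcup\cS$. If $Q$ meets a last column, then it meets every column of that arm, including one that $\cS$ misses. Adding one such column for each last column that $Q$ meets gives a connector that $\cS$ misses, a contradiction. So $Q$ lies inside $\bigcup\cS$ and has fewer than $W/4$ vertices. It is therefore contained in the core, and it is a connector.

Let $s$ be the greatest distance in $K$ between the positions of two vertices of $Q$. A spanning tree of $Q$ runs from height $L$ to height $0$ in each of the three sheets. The changes in height along its edges thus total at least $3L$, and the changes in position total at least $s$. Hence
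\[
 |V(Q)|\ge 3L+s .
\]

Now take two vertices of $Q$, with heights $h$ and $h'$. They are joined by a path through height $0$ of length at most $h+h'+s+2$. They are also joined by a path through $T$ of length at most $2L-h-h'+6$. Averaging these bounds shows that their distance is at most $L+s/2+4$. By \eqref{capacity}, the parts in $\cS'$ contain at most $w(L+s/2+5)\le wL+s+10$ vertices of $Q$. The remaining vertices of $Q$ lie in the other parts of $\cS$.
\end{proof}

\begin{cor}\label{rainbow}
If the vertices of $\phi$ lie in three different parts, then these parts together contain at least $L-10$ vertices of the core of $\phi$.
\end{cor}

\begin{proof}
Any two connectors of $\phi$ intersect. Otherwise they would form a $K_{3,3}$ minor in a planar graph, together with the three vertices of $\phi$ and a new vertex joined to these outside $\phi$. By (F1), some bag contains the three parts and hits every connector. This bag has at most $k-2$ other parts. Apply Lemma~\ref{cost} with these as $\cS'$.
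\end{proof}

\section{Two Vertices per Layer}\label{two}

In this section $(k,c)=(3,2)$. Let $n$ be a sufficiently large integer. The triangulation $\Delta$ has vertices $a,b,u_1,\ldots,u_n$. Write $p_i:=a$ for odd $i$ and $p_i:=b$ for even $i$. The tree $T$ consists of $ab$ and the edges $p_iu_i$. The other edges of $\Delta$ are all $u_iu_{i+1}$, all $u_iu_{i+2}$, and the two edges $p_2u_1$ and $p_{n-1}u_n$. We use only the faces
\[
 \phi_i:=u_iu_{i+1}u_{i+2}\qquad\text{and}\qquad\psi_i:=p_iu_iu_{i+2}.
\]

By \eqref{size}, a part has room for about $4L$ vertices. We will find four parts that each spend $2L$ vertices on cutting across the strip $\phi_1,\phi_2,\ldots$, and such that each consecutive pair spends about $3L$ more between its two cuts. This totals about $17L$, while only about $16L$ is available.

\paragraph{Gates and Corners.}
Let $\Pi$ be the set of parts that meet $V(\Delta)$. For each edge of $\Delta$, choose a column that lies outside the cores, is not a last column, and is missed by $\Pi$. Call it the \emph{gate} of the edge. For an edge of $T$, choose one gate on each side. These choices are possible because $|\bigcup\Pi|<W/4$. Each face now has three gates. Let $g_i$ denote the gate of $u_iu_{i+1}$.

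Let $v$ be a vertex of a face $\phi$. The gates of the two edges of $\phi$ at $v$ are joined by $L$ disjoint paths through the sheets of $v$, one at each height $1,\ldots,L$. The inner vertices of these paths form the \emph{corner} $\cn v\phi$. The \emph{region} of $\phi$ is the union of its core and its three corners. Different corners are disjoint, as are different regions.

A set $\cS\subseteq\Pi$ \emph{cuts} $\cn v\phi$ if the two gates joined by this corner lie in different components of $G-\cS$. In that case $\bigcup\cS$ contains $v$ and at least $L$ vertices of the corner. If $\cS$ cuts one corner of a face, then it cuts at least two.

For $j\ge i+2$, let $R(i,j)$ be the union of
\begin{compactitem}
\item the regions of $\psi_i,\ldots,\psi_{j-1}$ and of $\phi_{i+1},\ldots,\phi_{j-2}$; and
\item the two corners $\cn{u_{i+2}}{\phi_i}$ and $\cn{u_{j-1}}{\phi_{j-1}}$.
\end{compactitem}
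Call a part \emph{central} if it is linked to both $A$ and $B$.

\begin{lem}\label{step}
Let $X$ and $X'$ be linked central parts. Suppose that $j\ge i+2$, that $u_i,\ldots,u_{j+1}$ are clean, that $u_i,u_{i+1}\in X$, and that $u_j,u_{j+1}\in X'$. Then $X\cup X'$ has at least $3L-50$ vertices in $R(i,j)$.
\end{lem}

\begin{proof}
Let $\cS:=\{A,B,X,X'\}$. These parts are pairwise linked, so (F3) applies to $\cS$. Note that $A\cup B$ is disjoint from $R(i,j)$.

Split $u_i,\ldots,u_{j+1}$ into two sequences according to the parity of the index. Each sequence starts in $X$ and ends in $X'$. In each one, choose a vertex of $X$ and a later vertex of $X'$ such that all vertices between them lie outside $X\cup X'$. Call the vertices between them \emph{skipped}. If a sequence has no skipped vertex, then its chosen vertices are some $u_r\in X$ and $u_{r+2}\in X'$, and we call $\psi_r$ \emph{mixed}. By Corollary~\ref{rainbow}, the core of a mixed face has at least $L-10$ vertices of $X\cup X'$.

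Consider a skipped vertex $u_m$, so $i+2\le m\le j-1$. Its component $D$ in $G-\cS$ contains all skipped vertices of its sequence and the gates of their incident edges. Thus $D$ is adjacent to $p_m$, $X$, and $X'$. By (F3), it is not adjacent to $p_{m+1}$.

If the gate of $u_{m-1}u_{m+1}$ is outside $D$, then it is separated from the other two gates of $\phi_{m-1}$, which lie in $D$. If it is inside $D$, then it is separated from the other two gates of $\psi_{m-1}$, which are adjacent to $p_{m+1}$. Either way two corners are cut, so
\begin{equation}\label{skip}
 \text{the region of $\phi_{m-1}$ or that of $\psi_{m-1}$ has at least $2L$ vertices of $X\cup X'$.}
\end{equation}
If two or more vertices are skipped, then \eqref{skip} already gives $4L$ vertices. Two cases remain.

\paragraph{No skipped vertex.}
There are mixed faces $\psi_r$ and $\psi_{r'}$ with $\{p_r,p_{r'}\}=\{a,b\}$. The gates $g_{i+1},\ldots,g_{j-1}$ are joined in sequence by the corners $\cn{u_{q+1}}{\phi_q}$ with $i+1\le q\le j-2$. The gate of $u_ru_{r+2}$ is joined to one of these gates by $\cn{u_{r+2}}{\phi_r}$ if $r\le j-2$, and by $\cn{u_{j-1}}{\phi_{j-1}}$ if $r=j-1$. The same holds for $r'$. All these corners lie in $R(i,j)$, outside the regions of the mixed faces.

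If $\cS$ cuts one of these corners, we have $L+2(L-10)$ vertices. Otherwise, the gates of $u_ru_{r+2}$ and $u_{r'}u_{r'+2}$ lie in one component of $G-\cS$. This component is adjacent to $X$ and $X'$, so by (F3) we may assume that it is not adjacent to $p_r$. Then two corners of $\psi_r$ are cut. Together with the core of $\psi_{r'}$, this gives $2L+(L-10)$ vertices.

\paragraph{One skipped vertex.}
Let $z:=u_m$ be the skipped vertex and let $\psi_r$ be the mixed face. The vertices in \eqref{skip} and those in the core of $\psi_r$ total at least $3L-10$, unless $r=m-1$ and the former lie in the region of $\psi_{m-1}$. So assume that this happens. Then
\[
 u_{m-2},u_{m-1}\in X\qquad\text{and}\qquad u_{m+1},u_{m+2}\in X' ,
\]
and it suffices to find $L-50$ further vertices of $X\cup X'$.

Let $Z$ be the part containing $z$. Let $\cS'$ consist of $X$, $X'$, $Z$, and the part containing $p_m$. These four parts are pairwise linked. Define
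\begin{compactitem}
\item $R^-$ as the union of $\cn z{\phi_{m-2}}$ and the region of $\psi_{m-2}$;
\item $R^0$ as the region of $\phi_{m-1}$; and
\item $R^+$ as the union of $\cn z{\phi_m}$ and the region of $\psi_m$.
\end{compactitem}
These are disjoint subsets of $R(i,j)$ that avoid the region of $\psi_{m-1}$. By Corollary~\ref{rainbow}, each has at least $L-10$ vertices of $X\cup X'\cup Z$.

Let $D^-$ be the component of $G-\cS'$ that contains the gate of $zu_{m-1}$. Suppose first that $D^-$ is not adjacent to $p_m$. Then either $\cS'$ cuts $\cn z{\phi_{m-2}}$, or the gate of $zu_{m-2}$ lies in $D^-$ and $\cS'$ cuts two corners of $\psi_{m-2}$. In both cases $R^-$ has at least $2L-10$ vertices of $X\cup X'\cup Z$.

Suppose instead that $D^-$ is adjacent to $p_m$. It is also adjacent to $Z$ and $X$, so by (F3) it is not adjacent to $u_{m+1}\in X'$. Hence $\cS'$ cuts the corners of $\phi_{m-1}$ at $z$ and at $u_{m-1}$.

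The symmetric statements hold for the component $D^+$ that contains the gate of $zu_{m+1}$. If $D^+$ is not adjacent to $p_m$, then $R^+$ has at least $2L-10$ vertices of $X\cup X'\cup Z$. If it is, then the corners of $\phi_{m-1}$ at $z$ and at $u_{m+1}$ are cut.

Let $e\in\{0,1,2\}$ count how many of $D^-$ and $D^+$ are adjacent to $p_m$. Then $X\cup X'\cup Z$ has at least $(1+e)L-10$ vertices in $R^0$ and at least $(4-e)L-20$ vertices in $R^-\cup R^+$. The total is at least $5L-30$. Since $|Z|\le4L+12$, at least $L-42$ of these vertices lie in $X\cup X'$.
\end{proof}

\begin{lem}\label{fourparts}
If $n$ is large enough, then there are distinct central parts $X_1,\ldots,X_4$, with consecutive ones linked, and indices $i_1<\cdots<i_4$ such that $u_{i_1},\ldots,u_{i_4+1}$ are clean and, for each $\ell$,
\begin{compactenum}[(i)]
\item $u_{i_\ell},u_{i_\ell+1}\in X_\ell$; and
\item in one of the faces $\phi_{i_\ell-1}$ and $\phi_{i_\ell}$, the corners at $u_{i_\ell}$ and at $u_{i_\ell+1}$ each contain at least $L$ vertices of $X_\ell$.
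\end{compactenum}
\end{lem}

\begin{proof}
Let $F$ be the subgraph of $H^+$ induced by the central parts. It is chordal, and it has no triangle because $H^+$ has no $K_5$. So $F$ is a forest.

By taking $n$ large, we can find an arbitrarily long interval of indices $i$ for which $u_i$ is clean. In this interval, at least one of any two consecutive vertices $u_i,u_{i+1}$ lies in a central part. This is clear if they lie in the same part. Otherwise their parts form a $4$-cycle of $H^+$ with $A$ and $B$, and this cycle has a chord.

List the parts of the vertices $u_i$ in this interval in order, omitting those that are not central. Consecutive entries are equal or linked, since their indices differ by at most $2$. A part contains at most six neighbours of $a$ and six of $b$, so it occurs at most $12$ times. The list therefore traces an arbitrarily large subtree of $F$ of maximum degree at most $24$. Such a subtree contains a path $X_0,\ldots,X_5$. Choose $u_s\in X_0$ and $u_t\in X_5$ in the interval. After reversing the path if necessary, $s<t$.

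Let $\ell\in\{1,\ldots,4\}$ and $\cS_\ell:=\{A,B,X_\ell\}$. This set separates $X_0$ from $X_5$ in $H^+$. Otherwise, a path from $X_{\ell-1}$ to $X_{\ell+1}$ that avoids $\cS_\ell$ would form a $K_5$ minor with $\cS_\ell$. Let $C_\ell$ be the component of $H^+-\cS_\ell$ that contains $X_0$. Then $C_1\subseteq\cdots\subseteq C_4$.

The parts that meet any one gate lie in a single component of $H^+-\cS_\ell$. This component is $C_\ell$ for $g_s$, but not for $g_{t-1}$. Let $r_\ell$ be the largest $r\le t-2$ for which it is $C_\ell$ for $g_r$. Then $s\le r_1\le\cdots\le r_4$.

The set $\cS_\ell$ cuts the corner of $\phi_{r_\ell}$ at $u_{r_\ell+1}$, and hence also a second corner of this face. The vertices of this face are clean, so (i) and (ii) hold for some $i_\ell\in\{r_\ell,r_\ell+1\}$. Since $u_{r_\ell+1}\in X_\ell$, the $r_\ell$ are distinct, and so $i_1\le\cdots\le i_4$. These inequalities are strict by (i).
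\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take the parts and indices from Lemma~\ref{fourparts}. By (i), $i_{\ell+1}\ge i_\ell+2$ for each $\ell\le3$. The eight corners in (ii) and the three sets $R(i_\ell,i_{\ell+1})$ are pairwise disjoint. By Lemma~\ref{step} and \eqref{size},
\[
 8L+3(3L-50)\le|X_1\cup\cdots\cup X_4|\le4(4L+12).
\]
This gives $L\le198$, a contradiction.
\end{proof}

\section{One Vertex per Layer}\label{one}

\subsection{Arbitrary Parts}\label{row}

Now let $(k,c)=(4,1)$. The triangulation $\Delta$ consists of an edge $ab$, a path $y_1,\ldots,y_n$, and all edges $ay_i$ and $by_i$. The tree $T$ is the star centred at $b$. Here a part has room for only about $2L$ vertices.

\begin{lem}\label{change}
Let $y:=y_i$ and $y':=y_{i+1}$ be clean and lie in different parts $X$ and $X'$. Then $X\cup X'$ has at least $3L-20$ vertices in the cores of $ayy'$ and $byy'$.
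\end{lem}

\begin{proof}
By Corollary~\ref{rainbow}, $X\cup X'$ has at least $L-10$ vertices in the core of $byy'$. We show that it has at least $2L-10$ vertices in the core of $ayy'$.

Consider the connected subgraphs of $G-\{a,b,y,y'\}$ that are adjacent to all of $a,b,y,y'$. Any two of them intersect, since otherwise they would form a $K_{3,3}$ minor with $b$ on one side and $a,y,y'$ on the other. The parts $A,B,X,X'$ are pairwise linked. By (F1), some bag $\cS$ contains these four parts and hits all these subgraphs. This bag has at most one other part. By Lemma~\ref{cost} with $w\le1$, it suffices to show that $\cS$ hits every connector of $ayy'$.

Suppose that it misses one, and let $D$ be the component of $G-\cS$ that contains this connector. Then $D$ is adjacent to $a$, $y$, and $y'$, so it is not adjacent to $b$. By Lemma~\ref{topology}(ii), some cycle $C$ in $N(D)\subseteq\bigcup\cS$ separates $D$ from $b$. This cycle has fewer than $W/4$ vertices. It contains $a$, $y$, and $y'$, since each is adjacent to both $D$ and $b$.

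The vertices of $\Delta$ divide $C$ into paths, at least three of which have an endpoint in $\{y,y'\}$. Let $Q$ be the interior of one of these three paths. The endpoints of the path are distinct vertices of $\Delta-b$, so $Q$ is non-empty.

The path $Q$ avoids the last columns of the edges of $T$. Indeed, if it met one, it would be confined to that arm, and its only possible neighbours in $\Delta$ would be $b$ and one other vertex. So $Q$ runs from height $L$ in a sheet of one vertex to height $L$ in a sheet of another. It passes through height $0$ and therefore has at least $2L+1$ vertices. Since $Q$ starts in a sheet of $y$ or $y'$ and has fewer than $W/4$ vertices, it stays in faces incident to $y$ or $y'$. It therefore avoids $A\cup B$.

It follows that the three interiors together have at most three vertices in each layer. Normalize $\lambda$ so that $\lambda(b)=0$. Then $|\lambda|\le1$ on $V(\Delta)$. Each interior has more than $15$ vertices, so it has a vertex with $|\lambda|\ge3$. It must then have two vertices with $\lambda=2$ or two vertices with $\lambda=-2$. Two of the three interiors use the same one of these layers, which puts four vertices in that layer. This is a contradiction.
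\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
If $n$ is large enough, then some ten consecutive vertices $y_i$ are clean. They are neighbours of $b$, so each part contains at most three of them. They thus form at least four maximal runs, where a run consists of consecutive vertices in the same part. Apply Lemma~\ref{change} at the three boundaries between four consecutive runs. The six cores involved are disjoint, and at most four parts are involved. By \eqref{size},
\[
 3(3L-20)\le4(2L+6).
\]
This gives $L\le84$, a contradiction.
\end{proof}

\subsection{Geodesics}

For Theorem~\ref{main}(c) we use a different construction: a planar graph $G_0$ with a spanning tree $T_0$.

A \emph{cell} has vertices $t$ and $z$, four $q$-vertices, and four $p$-vertices. A \emph{block} with \emph{terminals} $a$ and $b$ consists of a vertex $y$ and a row of $35$ cells. Number its $p$-vertices $p_1,\ldots,p_{140}$ and its $q$-vertices $q_1,\ldots,q_{140}$ from left to right. Its edges are as follows.
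\begin{compactitem}
\item The tree edges are $by$, all edges $ap_j$, and, for each cell, $yt$, $tz$, and the four edges from $z$ to the $q$-vertices of that cell.
\item The non-tree edges are $bp_1$, $bp_{140}$, all \emph{rungs} $p_jq_j$, and the edges of three paths called \emph{rails}. The rails run from left to right through the $p$-vertices, the $q$-vertices, and the $t$-vertices, respectively.
\end{compactitem}
To draw a block, place $a$, the $p$-rail, the $q$-rail, the $z$-vertices, the $t$-rail, $y$, and $b$ from top to bottom, and route $bp_1$ and $bp_{140}$ around the two sides. Both terminals lie on the outer face.

The graph $G_0$ has a vertex $a$, joined by tree edges to three vertices $b$. Each of the three pairs $a,b$ is the terminal pair of three blocks. This graph is planar, and its tree edges form a spanning tree $T_0$ of diameter $10$.

\begin{lem}\label{treepaths}
If $\cP$ is a partition of $G_0$ into paths of $T_0$, then $\tw(G_0/\cP)\ge6$.
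\end{lem}

\begin{proof}
The part $A$ containing $a$ meets at most two components of $T_0-a$. So there is a vertex $b\notin A$ whose three blocks have no non-terminal vertex in $A$. The part $B$ containing $b$ avoids the non-terminal vertices of one of these blocks, and we work in that block. Each of its $p$-vertices is a part by itself. The part $Y$ containing $y$ meets at most two cells, so it avoids $11$ consecutive cells. Number these $0,\ldots,10$. Any part that meets one of these cells is contained in it.

Let $\Gamma$ be the subgraph induced by cells $1,\ldots,9$. Its \emph{left end} consists of the first vertices of its three rails, and its \emph{right end} consists of the last vertices. Let $O$ be the union of $B$, cells $0$ and $10$, and all $p$-vertices of the block outside $\Gamma$. This is a connected union of parts, and it is adjacent to all six end vertices of $\Gamma$. Merge $O$ into a single part, and discard all parts other than $A$, $Y$, $O$, and those in $\Gamma$. The resulting quotient $J$ is a minor of $G_0/\cP$.

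Suppose that $J$ has a tree decomposition of width at most $5$. We may assume that no bag contains an adjacent bag, so that adhesion sets have size at most $5$. The part $O$ is adjacent to $A$ and to $Y$. The nine cells give nine internally disjoint paths from $A$ to $Y$ in $J$, so $A$ and $Y$ are linked by (F2).

A \emph{left set} is a connected subgraph of cells $1$, $2$, and $3$ that meets the left end, meets all three cells, and contains one of them entirely. Any two left sets intersect, and each is adjacent to $A$, $Y$, and $O$. By (F1), some bag $\cS^-$ contains $A,Y,O$ and hits every left set. This bag has at least two parts in cells $1$--$3$, because any single part misses a whole cell and also misses the $p$-rail or the $q$-rail. Define \emph{right sets} and a bag $\cS^+$ symmetrically, using cells $7$--$9$. The bags $\cS^-$ and $\cS^+$ are different, since each has at most three parts in $\Gamma$.

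Every bag on the path from $\cS^-$ to $\cS^+$ contains $A$, $Y$, and $O$. So every adhesion set $\cS$ on this path has at most two parts in $\Gamma$. We claim that $\cS$ hits every path in $\Gamma$ from the left end to the right end. If it missed one, we could add to that path a cell among $1$--$3$ and a cell among $7$--$9$, both missed by $\cS$. The result is connected and contains a left set and a right set. It is hit by $\cS^-$ and $\cS^+$ but not by $\cS$, which is impossible.

In particular, $\cS$ hits all three rails of $\Gamma$. One of its parts is therefore some $\{p_j\}$. The other contains a $t$-vertex and a $q$-vertex, so it is $\{t,z,q_{j'}\}$ for some cell and some $j'$. We have $|j-j'|\le1$, since otherwise a rung between $j$ and $j'$ would give a path from the left end to the right end that $\cS$ misses. Call $q_{j'}$ the \emph{mark} of $\cS$.

Two consecutive adhesion sets lie in a common bag, which has at most three parts in $\Gamma$. They therefore share a part in $\Gamma$, and the indices of their marks differ by at most $2$. The first adhesion set has a part in cells $1$--$3$, so its mark is to the left of cell $5$. Likewise, the last mark is to the right of cell $5$. Since cell $5$ has four $q$-vertices, it contains two different marks. Both lie in the part containing the $t$-vertex of cell $5$. But this part has only one $q$-vertex, a contradiction.
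\end{proof}

It remains to make geodesics follow $T_0$. We do this with long subdivisions, a device also used in \cite{mss}.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Replace each non-tree edge of $G_0$ by a path of length $11$, and call the resulting planar graph $G_1$. Since $T_0$ has diameter $10$, the only geodesic in $G_1$ between two vertices of $G_0$ is their path in $T_0$. A partition $\cP_1$ of $G_1$ into geodesics therefore restricts to a partition $\cP$ of $G_0$ into paths of $T_0$.

Parts are connected, so a part that meets the interior of a subdivided edge either lies in that interior or contains an endpoint of the edge. Hence $G_0/\cP$ is a minor of $G_1/\cP_1$. Lemma~\ref{treepaths} gives $\tw(G_1/\cP_1)\ge6$. The matching upper bound holds for every planar graph \cite{uwy}.
\end{proof}

\end{document}
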